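# Maximum Coverage over Sliding Windows: A Partitioned Averaging Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

We study maximum $k$-coverage when sets arrive in a stream and only the most recent $W$ of them may be used. If nothing expires, the optimal approximation ratio with small memory is $1/2$. With expiration, the best known ratio has been $1/3-\varepsilon$ since 2016. We close this gap with a deterministic algorithm, SPAR, that achieves $1/2-\varepsilon$. It uses only a value oracle and stores $2^{O(1/\varepsilon)}k\log(2k\Phi)$ sets, where $\Phi$ is the spread of the singleton values. For fixed $\varepsilon$, this memory is optimal up to a constant factor. The result holds for every weighted coverage function, including facility location and influence spread. With a different bucket rule, the same procedure gives the optimal ratio $\sqrt2+\varepsilon$ for the diameter of a sliding window in Euclidean space of any dimension.

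## 1 Introduction

Many summarization tasks ask for $k$ items that together cover as much as possible: posts that cover many topics, exemplars close to many data points, or users who reach a large part of a network. When the data arrives in a stream, a thresholding algorithm finds a $(1/2-\varepsilon)$-approximation in one pass with little memory [3]. This ratio cannot be improved in the value-oracle model [4].

Often the summary must also be *recent*. In the sliding-window model [2], an item expires after $W$ further arrivals. This is difficult for thresholding, because an item may be discarded on account of older items that expire before it does.

Chen, Nguyen and Zhang [5] obtained ratio $1/4-\varepsilon$ in this model. Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam [6] obtained $1/3-\varepsilon$ while storing $O(k\log^2(k\Phi)/\varepsilon^2)$ items. They also reached $1/2-\varepsilon$, but with memory that grows at least as $\sqrt W$. This left open whether $1/2-\varepsilon$ is possible with memory independent of $W$, even for maximum coverage, the first application in both papers.

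**Contributions.** We settle this question for all coverage functions. Our algorithm has ratio $1/2-\varepsilon$ and stores $O_\varepsilon(k\log(2k\Phi))$ items. It answers queries for all window lengths at once. We also show that every constant ratio requires this much memory.

Our construction resembles the robust summary of Mitrović, Bogunovic, Norouzi-Fard, Tarnawski and Cevher [1]. They keep many threshold buckets, so that a discarded item has been rejected many times. They arrange the buckets in partitions on exponentially growing scales, and charge the loss from removals to what survives. Our buckets are arranged along the time axis, where the number of removals is unbounded. Our partition $i$ has $2^i$ buckets, each of weight proportional to $2^{-i}$. With these weights, an average of older buckets can be replaced by an average of younger ones.

As a second application, we obtain ratio $\sqrt2+\varepsilon$ for Euclidean diameter and furthest neighbor. The number of stored points is independent of both $W$ and the dimension. The best previous ratio for diameter that we know of in this regime is $1+\sqrt3+\varepsilon$ [14].

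## 2 Problem Statement

Each item $e$ is a set $C_e$ of finite measure in a measure space $(U,\mu)$. The associated *coverage function* is
$$f(S)=\mu\Big(\bigcup_{e\in S}C_e\Big).$$
It is monotone and submodular. We write $f(S\mid T)=f(S\cup T)-f(T)$.

Facility location, $f(S)=\sum_u\max_{e\in S}a_{u,e}$ with $a\ge0$, is the case $C_e=\{(u,\lambda):0\le\lambda<a_{u,e}\}$. Influence spread is the case where $U$ consists of pairs of a node and a live-edge graph [10].

Let $\chi(S)\in L^2(\mu)$ be the indicator of $\bigcup_{e\in S}C_e$. Then $\|\chi(S)\|^2=f(S)$ and
$$\langle\chi(S),\chi(T)\rangle=f(S)+f(T)-f(S\cup T)=f(S)-f(S\mid T).\tag{1}$$
These inner products can therefore be computed from values of $f$ alone.

Items $e_1,e_2,\dots$ arrive in arbitrary order. The algorithm may evaluate $f$ on any set of stored items, including expired ones, as in [6]. A discarded item cannot be recovered. We measure memory in stored items. The *spread* $\Phi$ is the ratio of the largest to the smallest positive value $f(e)$ in the stream.

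At time $t$, a query specifies a start $s\le t$. The algorithm must return at most $k$ stored items from $\{e_s,\dots,e_t\}$. Its answer is compared with
$$\mathrm{OPT}(s,t)=\max\{f(Z):Z\subseteq\{e_s,\dots,e_t\},\ |Z|\le k\}.$$
A window of length $W$ is the case $s=\max\{1,t-W+1\}$. Throughout, $0<\varepsilon\le1/2$.

**Related work.** The algorithms of [5, 6] apply to all monotone submodular functions. Their small-memory versions adapt the smooth histograms of Braverman and Ostrovsky [7]. These keep a list of runs started at different times, and delete a run when its two neighbors have similar values. We keep such a list too, but use a different deletion rule. Our threshold rule and our guessing of the optimum are those of [3].

Fully dynamic algorithms achieve $1/2-\varepsilon$ but store all live items [8]. Sliding-window sketches for coverage [9] concern streams of set–element pairs, and use memory linear in the number of sets. The summary of [1] tolerates $m$ arbitrary removals, and its size grows linearly with $m$.

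For Euclidean diameter, Agarwal and Sharathkumar [11] gave an insertion-only $(\sqrt2+\varepsilon)$-approximation. Over sliding windows, $1+\varepsilon$ is possible with memory exponential in the dimension [12], and $3+\varepsilon$ is possible in every metric [13]. The latter was improved for Euclidean space in [14]. For the minimum enclosing ball, [15] gives a small sliding-window coreset with expansion factor $9.66+\varepsilon$.

Our two geometric lemmas use classical tools. Lemma 4.2 is a dyadic form of Hilbert's inequality. The phenomenon behind it goes back to James [16], and its rate corresponds to the margin bound for threshold functions of Forster et al. [17]. Lemma 5.3 combines the perceptron analysis [18] with the binary-search argument for mistake bounds [19].

## 3 A Two-Stage Procedure for Sliding Windows

The streaming stage is Algorithm 1, which we call SPAR (Sliding-window Partitioned AveRaging). The query stage is Algorithm 2. For now, SPAR receives a target value $v>0$ and sets $\tau=v/k$. Section 4.1 removes this input.

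A *bucket* $B$ is a set of items that is opened, empty, at its *birth time*. It is *full* if $f(B)\ge v$. It accepts an offered item $e$ if it is not full and $f(e\mid B)\ge\tau$. Items with $f(e)<\tau$ are *skipped*. Two properties follow.

* **(B1)** We have $f(B)\ge\tau|B|$. Hence a non-full bucket has fewer than $k$ items, and every bucket has at most $k$.
* **(B2)** If $B$ is not full, then $f(e\mid B)<\tau$ for every item $e$ that was offered to $B$ or skipped. Indeed, accepted items now have gain zero, and the other gains were below $\tau$ and can only decrease.

SPAR keeps a list of buckets, called *markers*, ordered from oldest to youngest. Between two consecutive markers lies a *gap*. Each gap has a *reserve*, which is a collection of buckets born after the gap. A bucket stays in memory and keeps receiving items as long as it is a marker or belongs to a reserve.

Let
$$h=\lceil21/\varepsilon\rceil,\qquad R=2^h-1,\qquad N=4R.$$
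On each side of a marker, we divide the nearest $R$ markers into $h$ partitions. Partition $i\in\{0,\dots,h-1\}$ consists of the $2^i$ markers at list distance $d$ with $2^i\le d<2^{i+1}$. Each of them gets weight
$$w_d=\frac{2^{-i}}{h}.$$
Every partition has total weight $1/h$, so $\sum_{d=1}^Rw_d=1$.

When the list is $B_0,B_1,\dots,B_N$, we call an index $c\in\{R+1,\dots,3R\}$ *removable* if
$$\Big\|\sum_{d=1}^Rw_d\,\chi(B_{c-d})-\sum_{d=1}^Rw_d\,\chi(B_{c+d})\Big\|\le\varepsilon\sqrt v.\tag{2}$$

**Algorithm 1: SPAR$(v)$.** For each item $e_t$ that is not skipped:

1. Open a bucket with birth time $t$ and append it to the list. The new gap, if there is one, has an empty reserve.
2. Offer $e_t$ to every stored bucket.
3. If some marker is full, delete all markers and gaps older than the youngest full marker.
4. If the list has $N+1$ markers $B_0,\dots,B_N$, find a removable index $c$. Delete $B_c$ from the list, and replace its two gaps by one gap with reserve $\{B_{c+1},\dots,B_{c+R}\}$.
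5. Erase every bucket that is neither a marker nor in the reserve of a current gap.

**Algorithm 2: SPAR-Query$(s)$.** Return the most valuable stored bucket born at time $s$ or later, or $\emptyset$ if there is none.

## 4 Theoretical Bounds

We first state the guarantee for one target value. Detailed proofs of the lemmas are in the appendix.

**Theorem 4.1.** *Let $f$ be a coverage function. SPAR$(v)$ stores $2^{O(1/\varepsilon)}k$ items and makes $2^{O(1/\varepsilon)}$ oracle calls per arrival. For all $s\le t$ with $\mathrm{OPT}(s,t)\ge(2+2\varepsilon)v$, SPAR-Query$(s)$ at time $t$ returns a set $Z\subseteq\{e_s,\dots,e_t\}$ with $|Z|\le k$ and $f(Z)\ge v$.*

**Proof sketch.** Suppose the window starts inside a gap. Its early items were rejected by an expired bucket $P$, and its late items by a live bucket $Q$. This gives $\mathrm{OPT}\le f(P)+f(Q)+k\tau$, and these three terms lead to ratio $1/3$. We remove the term $f(P)$ by showing that the early items also add little to the live buckets, on average.

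The first lemma ensures that Step 4 can always be carried out.

**Lemma 4.2.** *Let $x_1,\dots,x_{4R}$ be vectors of norm at most $1$ in a real Hilbert space. There is $c\in\{R+1,\dots,3R\}$ such that*
$$\Big\|\sum_{d=1}^Rw_d(x_{c-d}-x_{c+d})\Big\|\le\frac{21}{h}.$$

The partitions matter here. With uniform weights $1/R$, the vectors $x_j=(\cos(\pi j/R),\sin(\pi j/R))$ would keep the two averages at distance at least $1$ for every $c$.

The next lemma describes what remains of a start time. It depends only on how the list is maintained.

**Lemma 4.3.** *Suppose a bucket was opened at time $a\le t$. After time $t$, one of the following holds.*

1. *That bucket is still a marker.*
2. *The oldest marker is full and was born after $a$.*
3. *Some current gap was created by Step 4 at a time $t_0$ with $a<t_0\le t$. In that step, none of $B_1,\dots,B_N$ was full, $B_1,\dots,B_{c-1}$ were born before $a$, and $B_{c+1},\dots,B_N$ were born after $a$.*

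In the third case, (1) and (2) transfer the rejections made by the older buckets to the reserve.

**Lemma 4.4.** *Suppose that case 3 holds, and that $s\le a$ and $e_s,\dots,e_{a-1}$ were all skipped. If no bucket in the reserve of that gap is full at time $t$, then*
$$\mathrm{OPT}(s,t)<2v+\varepsilon\sqrt{v\cdot\mathrm{OPT}(s,t)}.$$

We can now prove the theorem.

*Proof of Theorem 4.1.* After Step 3, only the oldest marker can be full. In Step 4 we therefore have $\|\chi(B_j)\|<\sqrt v$ for $1\le j\le N$. Lemma 4.2, applied to $x_j=\chi(B_j)/\sqrt v$, gives a removable index.

There are at most $N+1$ markers and $NR$ reserve buckets, each with at most $k$ items by (B1). Step 2 makes $O(R^2)$ oracle calls. By (1), another $O(R^2)$ calls give all inner products needed to test (2). Since $R=2^{O(1/\varepsilon)}$, the resource bounds follow.

Now let $\mathrm{OPT}(s,t)\ge(2+2\varepsilon)v$. It suffices to find a stored full bucket born at time $s$ or later. Some item of the window has value at least $\mathrm{OPT}(s,t)/k\ge\tau$. Let $a\in[s,t]$ be the first time whose item was not skipped, and apply Lemma 4.3.

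In case 1, let $B$ be the marker born at $a$. If it were not full, (B2) and submodularity would give $\mathrm{OPT}(s,t)\le f(B)+k\tau<2v$. So it is full.

In case 2, the oldest marker is the bucket we need.

In case 3, put $x=\mathrm{OPT}(s,t)/v$. The function $x-\varepsilon\sqrt x$ is increasing for $x\ge1$. At $x=2+2\varepsilon\le4$ its value is at least $2$. Hence the inequality of Lemma 4.4 fails, so some reserve bucket is full. That bucket was born after $a$. $\square$

### 4.1 Algorithm without a target value

Running SPAR for geometrically spaced targets gives our main result.

**Theorem 4.5.** *There is a deterministic one-pass algorithm that, for every coverage function and all $s\le t$, returns at time $t$ a set $Z\subseteq\{e_s,\dots,e_t\}$ with $|Z|\le k$ and*
$$f(Z)\ge\left(\tfrac12-\varepsilon\right)\mathrm{OPT}(s,t).$$
*It stores $2^{O(1/\varepsilon)}k\log(2k\Phi)$ items and makes $2^{O(1/\varepsilon)}\log(2k\Phi)$ oracle calls per arrival in the worst case. It needs to know neither $\Phi$ nor the window length.*

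The proof is in Appendix D.

### 4.2 Optimality of the ratio and the memory

Feldman et al. [4] prove the following in the value-oracle model. For every $\varepsilon>0$ and sufficiently large $k$, a one-pass $(1/2+\varepsilon)$-approximation on streams of $n$ items requires $\Omega(\varepsilon n/k^3)$ memory. Their hard instances are weighted coverage functions. Taking $W=n$ shows that the constant $1/2$ in Theorem 4.5 is optimal.

The dependence on $k$ and $\Phi$ is optimal as well.

**Proposition 4.6.** *Let $0<\alpha\le1$, $\Phi\ge2$, $L=\lfloor\log_{4/\alpha}(k(\Phi-1))\rfloor$ and $W\ge kL$. Consider any possibly randomized algorithm with expected ratio at least $\alpha$ on windows of length $W$. On some coverage instance of spread at most $\Phi$, it stores at least $\alpha kL/2$ items in expectation.*

The proof is in Appendix E.

## 5 Application to Euclidean Diameter

Now let the items be points of a Euclidean space. For a finite set $K$, write $\mathrm{far}(q,K)=\max_{x\in K}\|q-x\|$. Let $X_{s,t}=\{e_s,\dots,e_t\}$.

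**Theorem 5.1.** *Suppose all nonzero distances between stream points lie in a known range $[1,\Phi]$. There is a deterministic one-pass algorithm that stores $2^{O(\varepsilon^{-2}\log(1/\varepsilon))}\log(2\Phi)$ points and, at time $t$, answers the following for every $s\le t$.*

* *(a) Given any point $q$, it returns $x\in X_{s,t}$ with $\mathrm{far}(q,X_{s,t})\le(\sqrt2+6\varepsilon)\|q-x\|$.*
* *(b) It returns $x,y\in X_{s,t}$ with $\mathrm{diam}(X_{s,t})\le(\sqrt2+6\varepsilon)\|x-y\|$.*

The constant $\sqrt2$ is optimal even without expiration. For $n$ points in dimension $d$, a diameter ratio below $\sqrt2(1-2/d^{1/3})$ requires $\Omega(\min\{n,\exp(d^{1/3})\})$ bits [11].

Part (a) also gives a coreset. Take the minimum enclosing ball of the stored points of the window, and let $q$ be its center. Then this ball, expanded by the factor $\sqrt2+6\varepsilon$, contains the whole window.

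We run Algorithm 1 at a scale $D>0$, with a bucket rule adapted from [11]. No point is skipped. Let $z(B)$ and $r(B)$ be the center and radius of the minimum enclosing ball of a bucket $B$. The bucket is *full* if $r(B)>D$. An empty bucket accepts the first point offered. Any other non-full bucket accepts $p$ if
$$\|p-z(B)\|>r(B)+\varepsilon D.$$

**Lemma 5.2.** *A non-full bucket $B$ has at most $m=\lfloor4/\varepsilon^2\rfloor+1$ points. For every point $p$ that was offered to it and every $q$,*
$$\|q-p\|\le\sqrt2\,\mathrm{far}(q,B)+\varepsilon D.$$

We now call an index $c$ with $1<c<N$ *removable* if every point $q$ satisfies
$$\max_{c<j\le N}\mathrm{far}(q,B_j)\le D\quad\Longrightarrow\quad\min_{1\le i<c}\mathrm{far}(q,B_i)\le(1+\varepsilon)D.\tag{3}$$
This is a first-order statement over the reals, so it is decidable. We do not optimize the time needed to test it. The reserve in Step 4 becomes $\{B_{c+1},\dots,B_N\}$, and the value of $N$ comes from the next lemma.

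**Lemma 5.3.** *Let $T=\lfloor78/\varepsilon^2\rfloor+1$ and $N=(4m)^T+2$. Any nonempty sets $B_1,\dots,B_N$ of at most $m$ points each have a removable index.*

*Proof of Theorem 5.1.* By the two lemmas, one scale stores $O(N^2m)$ points. We claim:

> $(*)$ If $\mathrm{far}(q,X_{s,t})>(\sqrt2+3\varepsilon)D$, then at time $t$ some stored bucket $B$ born at time $s$ or later has $\mathrm{far}(q,B)>D$.

Suppose that all these buckets have $\mathrm{far}(q,B)\le D$. Then none of them is full, because $r(B)\le\mathrm{far}(q,B)$. Apply Lemma 4.3 with $a=s$. Case 2 is impossible. In case 1, Lemma 5.2 puts the whole window within $(\sqrt2+\varepsilon)D$ of $q$.

In case 3, buckets only grow, so the premise of (3) held at time $t_0$. Thus some non-full bucket born before $s$ had $\mathrm{far}(q,B_i)\le(1+\varepsilon)D$ at that time. Apply Lemma 5.2 to this bucket for the points of $X_{s,t_0}$, and to any reserve bucket for the later points. Every point of the window is then within
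$$\big(\sqrt2(1+\varepsilon)+\varepsilon\big)D\le(\sqrt2+3\varepsilon)D$$
of $q$. This proves $(*)$.

Run all scales $D\in[1/10,4\Phi]$ that are integer powers of $1+\varepsilon$. For every $\rho\in[1/2,4\Phi]$, one of them satisfies
$$(\sqrt2+3\varepsilon)D<\rho\le(1+\varepsilon)(\sqrt2+3\varepsilon)D\le(\sqrt2+6\varepsilon)D.\tag{4}$$

For (a), return the stored point of the window that is furthest from $q$. Note that $e_t$ is stored. Let $\rho=\mathrm{far}(q,X_{s,t})$. If $\rho<1/2$, all points of the window coincide. If $\rho>4\Phi$, then $\|q-e_t\|\ge\rho-\Phi\ge\rho/\sqrt2$. Otherwise, $(*)$ and (4) give the bound.

For (b), after processing each point, every scale $D$ compares that point with all its stored points. Among all pairs at distance more than $D$ ever found in this way, it keeps one whose older point arrived latest. A query returns the longest kept pair inside the window, or $(e_t,e_t)$ if there is none.

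Suppose that $e_i,e_j$ with $s\le i<j\le t$ realize a positive diameter $\rho$, and choose $D$ by (4). Apply $(*)$ at time $j$ with $q=e_j$. It shows that a pair at distance more than $D$ was found whose older point arrived at time $s$ or later. The pair kept at time $t$ therefore lies in the window, and (4) gives the bound. $\square$

## 6 Conclusion

For coverage functions and for Euclidean diameter, sliding windows admit the same approximation ratios as insertion-only streams, with memory independent of the window length. Both results come from comparing many older buckets with many younger ones.

The results have two limitations. The memory is exponential in $1/\varepsilon$ or in a power of it, with constants too large for direct use, and we do not know whether a polynomial dependence is possible. Also, Lemma 4.4 relies on identity (1), so we make no claim for arbitrary monotone submodular functions.

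## A Detailed Proof of Lemma 4.2

We first show that $\sigma(\theta)=\sum_{d=1}^Rw_d\sin(d\theta)$ satisfies
$$|\sigma(\theta)|\le\frac{4+\pi}{h}\quad\text{for all }\theta.\tag{5}$$
By symmetry and periodicity, assume $0<\theta\le\pi$. The weights are nonincreasing, and $w_d\le2/(hd)$. Let $M=\lfloor2/\theta\rfloor$.

Since $|\sin(d\theta)|\le d\theta$, the terms with $d\le M$ contribute at most $2M\theta/h\le4/h$ in absolute value.

Every sum of consecutive terms $\sin(d\theta)$ has absolute value at most $1/\sin(\theta/2)\le\pi/\theta$. By Abel summation, the terms with $d>M$, if there are any, contribute at most
$$w_{M+1}\frac{\pi}{\theta}\le\frac{2\pi}{h(M+1)\theta}\le\frac{\pi}{h}.$$
This proves (5).

The vectors span a finite-dimensional space, so we may work in coordinates. Set $x_j=0$ outside $\{1,\dots,4R\}$, and define $g_c=\sum_dw_d(x_{c-d}-x_{c+d})$ for all $c\in\mathbb Z$. Then
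$$\sum_cg_c\,\mathrm e^{\mathrm ic\theta}=2\mathrm i\,\sigma(\theta)\sum_jx_j\,\mathrm e^{\mathrm ij\theta}.$$
Parseval's identity and (5) give
$$\sum_c\|g_c\|^2\le\Big(\frac{2(4+\pi)}h\Big)^2\sum_j\|x_j\|^2\le\Big(\frac{2(4+\pi)}h\Big)^2\,4R.$$
One of the $2R$ indices $c\in\{R+1,\dots,3R\}$ therefore has $\|g_c\|\le2\sqrt2(4+\pi)/h<21/h$. $\square$

## B Detailed Proof of Lemma 4.3

Neither Step 3 nor Step 4 deletes the youngest marker. So the youngest marker is always the most recently opened bucket, and its birth time is at least $a$.

Step 4 never deletes the oldest marker, and Step 3 can only replace it by a full one. Full buckets stay full. Hence the oldest marker is either full or the first bucket ever opened. If it was born after $a$, it is not the first bucket, and case 2 holds.

If neither case 1 nor case 2 holds, then $a$ lies strictly between the birth times of two consecutive markers. Two markers become consecutive only in Step 1 or Step 4. In Step 1, no bucket was opened between them, so this is excluded by the bucket opened at $a$.

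They were therefore $B_{c-1}$ and $B_{c+1}$ in an execution of Step 4, at a time $t_0$ no earlier than the birth of $B_{c+1}$. This gives the claims about birth times. Step 3 had just been executed, so none of $B_1,\dots,B_N$ was full. $\square$

## C Detailed Proof of Lemma 4.4

Let $O$ be an optimal solution for the window. Let $O_1$ consist of its items that arrived by time $t_0$, and let $O_2=O\setminus O_1$.

For $1\le d\le R$, let $P_d$ and $Q_d$ be the contents of $B_{c-d}$ and $B_{c+d}$ in Step 4 at time $t_0$. The gap still exists, so its reserve has been stored ever since. Let $Q'_d\supseteq Q_d$ be the contents of the same reserve bucket at time $t$.

The bucket $P_d$ was born before $a$ and was not full at time $t_0$. Every item of $O_1$ was offered to it or skipped. Likewise, $Q'_d$ is not full, and every item of $O_2$ was offered to it or skipped. By (B2) and submodularity,
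$$f(O_1\mid P_d)\le\tau|O_1|,\qquad f(O_2\mid Q'_d)\le\tau|O_2|.\tag{6}$$

By (1), the Cauchy–Schwarz inequality and (2),
$$\sum_dw_d\big[f(O_1\mid Q_d)-f(O_1\mid P_d)\big]=\Big\langle\chi(O_1),\sum_dw_d\big(\chi(P_d)-\chi(Q_d)\big)\Big\rangle\le\varepsilon\sqrt{v\,f(O)}.\tag{7}$$

For every $d$, monotonicity, submodularity and $Q_d\subseteq Q'_d$ give
$$f(O)\le f(Q'_d)+f(O_1\mid Q_d)+f(O_2\mid Q'_d).$$
Average this inequality with the weights $w_d$. Using $f(Q'_d)<v$, (6) and (7), we obtain
$$f(O)<v+\tau|O_1|+\varepsilon\sqrt{v\,f(O)}+\tau|O_2|\le2v+\varepsilon\sqrt{v\,f(O)}.\qquad\square$$

## D Detailed Proof of Theorem 4.5

Conceptually, run SPAR$(v)$ for every $v=(1+\varepsilon)^i$ with $i\in\mathbb Z$, and return the best answer. Suppose $\mathrm{OPT}(s,t)>0$, and take the largest such $v$ with $(2+2\varepsilon)v\le\mathrm{OPT}(s,t)$. By Theorem 4.1, the answer has value at least
$$v>\frac{\mathrm{OPT}(s,t)}{2(1+\varepsilon)^2}\ge\Big(\frac12-\varepsilon\Big)\mathrm{OPT}(s,t).$$

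It remains to represent all these runs. Items of value zero are skipped by every run. Let $\delta$ and $\Delta$ be the smallest and largest positive singleton values seen so far.

* If $v>k\Delta$, every item has been skipped, and the list is empty.
* If $v\le\delta$, every item of positive value has filled its own bucket at once. By Steps 3 and 5, the state is a single bucket that holds the latest such item.

We store that latest item with its arrival time, and keep explicitly only the runs with $\delta<v\le k\Delta$. There are at most $1+\log_{1+\varepsilon}(k\Phi)$ of them. When an arrival widens this range, we first create the new runs in the states described above, and then process the arrival. The resource bounds follow from Theorem 4.1. $\square$

## E Detailed Proof of Proposition 4.6

Assume $L\ge1$, since otherwise there is nothing to prove. Let $\beta=4/\alpha$ and $V_g=\beta^{L-g+1}$ for $1\le g\le L$.

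Every item covers one common point of weight $1$. The stream starts with $L$ groups of $k$ items, and each item of group $g$ also covers a private point of weight $V_g/k$. All later items cover only the common point. The singleton values lie in $[1,1+\beta^L/k]\subseteq[1,\Phi]$.

At time $W+(g-1)k\ge kL$, the window starts with group $g$, so its optimum is at least $V_g$. An answer with $n_g$ items from group $g$ has value at most
$$1+\frac{n_gV_g}{k}+\frac{V_g}{\beta}\le V_g\Big(\frac{n_g}{k}+\frac\alpha2\Big).$$
Hence $\mathbb E[n_g]\ge\alpha k/2$. These items must all have been in memory at time $kL$. Summing over the $L$ disjoint groups proves the claim. $\square$

## F Detailed Proof of Lemma 5.2

We use the standard fact that the center $z(K)$ of the minimum enclosing ball is a convex combination of points of $K$ at distance exactly $r(K)$ from it. Averaging $\|q-x\|^2$ over this combination gives
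$$\mathrm{far}(q,K)^2\ge\|q-z(K)\|^2+r(K)^2.\tag{8}$$

Suppose a nonempty bucket with center $z$ and radius $r$ accepts a point. Let $z'$ and $r'$ be the new center and radius, and put $y=\|z'-z\|$. By (8), $r'^2\ge r^2+y^2$. By the acceptance rule, $r'>r+\varepsilon D-y$. Use the first inequality if $y\ge\varepsilon D/2$, and the second otherwise. In both cases,
$$r'^2\ge r^2+\varepsilon^2D^2/4.$$
A non-full bucket has radius at most $D$, so it accepted at most $4/\varepsilon^2$ points after its first.

The distance bound is trivial if $p\in B$. Otherwise, let $K\subseteq B$ be the contents of the bucket when it rejected $p$. By (8),
$$\|q-p\|\le\|q-z(K)\|+r(K)+\varepsilon D\le\sqrt2\,\mathrm{far}(q,K)+\varepsilon D\le\sqrt2\,\mathrm{far}(q,B)+\varepsilon D.\qquad\square$$

## G Detailed Proof of Lemma 5.3

Rescale so that $D=1$, and put the origin at a point of $B_N$. Suppose that no index is removable. Then each $c$ with $1<c<N$ has a point $q_c$ such that
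$$\mathrm{far}(q_c,B_j)\le1\ \text{ for all }j>c,\qquad\mathrm{far}(q_c,B_j)>1+\varepsilon\ \text{ for all }j<c.$$
In particular, $\|q_c\|\le1$. Define
$$\psi_c=(q_c,\ \|q_c\|^2,\ 1),\qquad\varphi(x)=(-2x,\ 1,\ \|x\|^2-1-\varepsilon).$$
Then $\|\psi_c\|^2\le3$ and $\langle\psi_c,\varphi(x)\rangle=\|q_c-x\|^2-1-\varepsilon$. Consequently:

* If $c<j$, every $x\in B_j$ has $\langle\psi_c,\varphi(x)\rangle\le-\varepsilon$.
* If $c>j$, some $x\in B_j$ has $\langle\psi_c,\varphi(x)\rangle\ge\varepsilon$.

For $\ell=0,\dots,T$, we construct a set of indices $A_\ell$ and a vector $u_\ell$ with
$$|A_\ell|\ge(4m)^{T-\ell},\qquad\|u_\ell\|^2\le26\ell,\qquad\langle u_\ell,\psi_c\rangle\ge\ell\varepsilon\ \text{ for all }c\in A_\ell.\tag{9}$$
Start with $A_0=\{2,\dots,N-1\}$ and $u_0=0$.

For $\ell<T$ we have $|A_\ell|\ge4$. Let $j$ be a median of $A_\ell$. At least $|A_\ell|/4$ of its indices are smaller than $j$, and at least $|A_\ell|/4$ are larger. Taking any smaller index $c$ shows that every $x\in B_j$ has $\|x\|\le\|x-q_c\|+\|q_c\|\le2$. Hence $\|\varphi(x)\|^2\le16+1+9=26$. There are two cases.

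* **Some $x\in B_j$ has $\langle u_\ell,\varphi(x)\rangle\ge0$.** Set $u_{\ell+1}=u_\ell-\varphi(x)$ and $A_{\ell+1}=\{c\in A_\ell:c<j\}$.
* **Every $x\in B_j$ has $\langle u_\ell,\varphi(x)\rangle<0$.** Since $|B_j|\le m$, a single $x\in B_j$ satisfies $\langle\psi_c,\varphi(x)\rangle\ge\varepsilon$ for at least a $1/m$ fraction of the indices $c>j$ in $A_\ell$. Let $A_{\ell+1}$ consist of these indices, and set $u_{\ell+1}=u_\ell+\varphi(x)$.

In both cases the cross term in $\|u_{\ell+1}\|^2$ is nonpositive, so the squared norm grows by at most $26$. The inner product with each remaining $\psi_c$ grows by at least $\varepsilon$, and $|A_{\ell+1}|\ge|A_\ell|/(4m)$. Thus (9) holds for $\ell+1$.

Finally, $A_T$ is nonempty, so (9) and the Cauchy–Schwarz inequality give $T\varepsilon\le\sqrt{26T}\cdot\sqrt3$. This means $T\le78/\varepsilon^2$, contradicting the choice of $T$. $\square$
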